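\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\gm}{\mathfrak{g}_{\max}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\te}{\widetilde{\epsilon}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}
\newenvironment{prf}{\par\noindent\textbf{Proof.}\ }{\hfill$\square$\par\medskip}

\title{\bf When Gauging Determines the Dirac Sigma Model}
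\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salnikov and Strobl obtain the Dirac sigma model from a Wess--Zumino 3-form $H$ as a Lie algebroid equivariant extension, and state that this extension is unique if $H$ is non-zero on a dense set of orbits. We determine all extensions, for every $H$ and every Dirac structure, and so obtain a necessary and sufficient condition for uniqueness. The condition on the orbits turns out to be neither necessary nor sufficient. For the largest admissible symmetry algebra we make the criterion geometric. A twisted Poisson structure then has either one extension or a line of them, and in dimension three it has only one precisely if $\iota_\Pi H$ is not exact. In dimension at least three, every Dirac structure other than $T^*M$ has a unique extension for this algebra after a generic $B$-field transformation.
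\end{abstract}

\section{Introduction and Motivation}

A gauging procedure raises two questions: whether a gauged theory exists, and whether the symmetry determines it. Take, for example, maps $X\colon\Sigma\to M$ from a surface to a manifold, with the functional $\int_\Sigma X^*B$ for a 2-form $B$. If vector fields $\rho_a$ generate a Lie algebra action preserving $B$, minimal coupling gives the gauged functional
\begin{equation}\label{eq:min}
\frac12\int_\Sigma B_{ij}(X)\,(\rd X^i-V^i)\wedge(\rd X^j-V^j),\qquad V^i=\rho^i_a(X)\,\CA^a .
\end{equation}
For a Wess--Zumino term $\int_{\tS}X^*H$, where $H$ is a closed 3-form and $\partial\tS=\Sigma$, there is no such recipe. The gaugings are given instead by the equivariantly closed extensions of $H$ \cite{HS,FS}, and there may be none, one, or many of them.

The symmetries that can be gauged are organized by Dirac structures $D\subset TM\oplus T^*M$ \cite{AS}. To each of these belongs a Dirac sigma model (DSM) \cite{KSS}, whose metric-independent part is
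\begin{equation}\label{eq:DSM}
S_D[X,\CA]=\int_\Sigma\Big(A_i\wedge\rd X^i-\frac12A_i\wedge V^i\Big)+\int_{\tS}X^*H .
\end{equation}
Here $V$ and $A$ are the two components of $\CA\in\Omega^1(\Sigma,X^*D)$. The twisted Poisson sigma model \cite{KlS} and the $G/G$ WZW model are special cases. Building on \cite{KoS}, Salnikov and Strobl \cite{SS} defined equivariant extensions with respect to a Lie algebra $\tg$ attached to $(H,D)$, and showed that \eqref{eq:DSM} comes from such an extension. Their main theorem states that the extension is unique provided that
\begin{equation}\label{eq:hyp}
\text{the pullback of $H$ to a dense set of orbits of $D$ is non-zero.}
\end{equation}
The twisted Poisson case is worked out in \cite[Theorem 3.2]{Sal}. Both papers note that uniqueness can hold without \eqref{eq:hyp}. The outlook of \cite{SS} mentions three-dimensional examples and asks for weaker conditions, as well as for a parametrization of the ambiguities in general.

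Later work has shown that the DSM, with its non-topological variants, is universal among two-dimensional gaugings \cite{KSS2,CDJS2}, and has described its gauge symmetries by connections \cite{CDJS}. More recently, the equivariant gerbe structures lying over a given extension of $H$ were classified \cite{Sus}. To our knowledge, the two questions of \cite{SS} have remained open.

We answer them here. For arbitrary $H$ and $D$, the extensions give exactly the functionals
\begin{equation}\label{eq:Sf}
S_f[X,\CA]=\int_\Sigma\big(1+f(X)\big)\Big(A_i\wedge\rd X^i-\frac12A_i\wedge V^i\Big)+\int_{\tS}X^*H ,
\end{equation}
where the single function $f$ solves a linear first order system (Theorem 1). In particular, the uniqueness statement of \cite{SS,Sal} needs a correction. We give a twisted symplectic structure with one orbit and nowhere vanishing $H$ for which $f$ is completely arbitrary. The existence statement is not affected.

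In this example $\tg$ is too small. We therefore also treat the largest algebra $\gm$ for which the DSM is a solution, and solve the system for $f$ in terms of the geometry of $D$ (Theorem 2). Away from an explicit degenerate locus, which is empty for all twisted Poisson structures, the only source of ambiguity is a function $h$ with
\begin{equation}\label{eq:conf}
\iota_vH=\alpha\wedge\rd h\qquad\text{for all }(v,\alpha)\in D .
\end{equation}
When that locus is empty, it is thus enough for uniqueness that the pullback of $H$ be non-zero at \emph{one point of one orbit}, and even this is not needed. We show that no further symmetry of the same degree can remove the ambiguities that remain. Finally, in dimension at least three, every Dirac structure except $T^*M$ has a unique $\gm$-extension after a generic $B$-field transformation (Theorem 3). For the original algebra $\tg$ we obtain, among other cases, uniqueness for the $G/G$ model of every connected semisimple group. This includes $SU(2)$, where \eqref{eq:hyp} fails.

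\section{Dirac structures, their orbits and the algebras to gauge}\label{sec:D}

Throughout, $M$ is a connected manifold of dimension $n\geq2$ and $H$ is a closed 3-form on it. A Dirac structure \cite{Cou,SW} is a subbundle $D\subset TM\oplus T^*M$ of rank $n$, isotropic for the pairing $\alpha(w)+\beta(v)$, whose sections close under
\begin{equation}\label{eq:br}
[(v,\alpha),(w,\beta)]=\big([v,w],\ \CL_v\beta-\iota_w\rd\alpha+\iota_w\iota_vH\big).
\end{equation}
We denote its two projections by $\rho\colon D\to TM$ and $\tau\colon D\to T^*M$. It is a Lie algebroid with anchor $\rho$. For a local frame $e_a$ we write $\tau_a=\tau(e_a)$, $\iota_a=\iota_{\rho(e_a)}$ and $[e_a,e_b]=C^c_{ab}e_c$.

The orbits of $D$ are the orbits of the group generated by the flows of the vector fields $\rho(\epsilon)$, with $\epsilon\in\Gamma(D)$ compactly supported. They have tangent spaces $F=\rho(D)$ and carry the 2-form $\omega(v,w)=\alpha(w)$, where $(v,\alpha)\in D$. Let $c(x)$ be the codimension of the orbit through $x$. Since $D$ is maximally isotropic, we have at every point
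\begin{equation}\label{eq:lin}
D\cap T^*M=F^0,\qquad D\cap TM=(\im\tau)^0=\ker\omega,\qquad \rk\tau=c+\rk\omega ,
\end{equation}
where ${}^0$ denotes the annihilator. The parity of $c$ is constant on $M$. Indeed, a metric represents $D$ as $\{(w-\CO w,(w+\CO w)^\flat)\}$ for a field $\CO$ of orthogonal operators \cite{KSS}, and $\det\CO=(-1)^{n-c}$. We call $D$ \emph{even} or \emph{odd} according to this parity.

Three subsets of $M$ will be needed. The first is the open set $M_\tau=\{\tau\neq0\}$, which is all of $M$ if $D$ is odd. The second is the open dense set $M_{\rm reg}$ on which $\rk\tau$ is locally constant. The third is the \emph{degenerate locus}
\begin{equation}\label{eq:Z}
Z=\begin{cases}
\text{the set where $\tau$ vanishes to infinite order},&D\text{ even},\\
\text{the union of the orbits of codimension one with }\omega\equiv0,&D\text{ odd}.
\end{cases}
\end{equation}
It is closed. In the odd case this holds because $M\setminus Z$ is the union of the orbits meeting the open set $\{\rk\tau\geq2\}$. If $\rk\tau\geq2$ everywhere, as for the graph of a twisted Poisson bivector, then $Z=\emptyset$.

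We turn to the symmetries. The rigid ones form the Lie algebra
\[
\g=\{(v,\alpha)\in\Gamma(D)\mid\iota_vH=\rd\alpha\}.
\]
In \cite{SS} one works with pairs $(\epsilon,\gamma)$, where $\epsilon=(v,\alpha)\in\Gamma(D)$ and $\gamma=\gamma^a\otimes e_a\in\Omega^1(M,D)$. These pairs form a Lie algebra $\mathcal G_D$, whose bracket is recalled in the next section. We consider three subalgebras $\fs\subset\tg\subset\gm$ of it:
\begin{align}
\fs&=\{(0,\gamma)\mid\gamma^a\wedge\tau_a=0\},\notag\\
\tg&=\{(\epsilon,\gamma)\mid\iota_vH=\rd\alpha,\ \ \gamma^a\wedge\tau_a=0\},\notag\\
\gm&=\{(\epsilon,\gamma)\mid\iota_vH-\rd\alpha+\gamma^a\wedge\tau_a=0\}.\label{eq:gm}
\end{align}
The middle one is the algebra of \cite{SS}. The possibility of merging its two conditions into one is mentioned in the outlook of that paper, and a version of \eqref{eq:gm} with a connection in place of $\gamma$ appears in \cite{CDJS}. Its advantage for us is that $\gm$ is always large.

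\begin{stm}{Proposition 1}
If $x\in M_{\rm reg}$, every element of $D_x$ is the value $\epsilon(x)$ for some $(\epsilon,\gamma)\in\gm$.
\end{stm}

\begin{prf}
Extend the element to a section $\epsilon=(v,\alpha)$ with compact support in an open set on which $\rk\tau$ is constant, and put $\Theta=\iota_vH-\rd\alpha$. On this set $K=D\cap TM$ is a vector bundle. If $u$ is a local section of $K$, then \eqref{eq:br} gives $\iota_u\Theta=\tau[\epsilon,(u,0)]$, which lies in $\im\tau=K^0$. So $\Theta$ restricts to zero on $K$, that is, $\Theta\in T^*M\wedge\im\tau$. This subbundle is the image of the constant rank map $\gamma\mapsto\gamma^a\wedge\tau_a$. Applying a smooth right inverse to $-\Theta$ gives the required $\gamma$, again with compact support.
\end{prf}

\section{BRST form of the closed extensions}\label{sec:BRST}

Functions on $T[1]D[1]$ are generated by $x^i$, $\xi^a$, $\rd x^i$ and $\psi^a=\rd\xi^a$, of degrees $0,1,1,2$. Signs are governed by this degree. The ghost number counts the factors $\xi$ and $\psi$. The Lie algebroid structure is encoded in the homological vector field $Q=\xi^a\rho_a^i\partial_{x^i}-\frac12C^a_{bc}\xi^b\xi^c\partial_{\xi^a}$. Contraction with it is an even derivation which raises the ghost number by one:
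\[
\iota_Q\mu=\xi^a\iota_a\mu\quad(\mu\in\Omega(M)),\qquad \iota_Q\xi^a=0,\qquad\iota_Q\psi^a=-\tfrac12C^a_{bc}\xi^b\xi^c .
\]
With $\CL_Q=[\iota_Q,\rd]$, the identity $Q^2=0$ gives $[\iota_Q,\CL_Q]=0$, and hence
\begin{equation}\label{eq:tQ}
\tQ:=\rd+\CL_Q=e^{\iota_Q}\circ\rd\circ e^{-\iota_Q}.
\end{equation}
A pair $(\epsilon,\gamma)\in\mathcal G_D$ acts as the degree $-1$ vector field $\te=\CL_\epsilon+\gamma^a\partial_{\psi^a}$. It annihilates $\Omega(M)$, and
\[
\te\,\xi^a=\epsilon^a,\qquad\te\,\psi^a=\gamma^a-\rd\epsilon^a .
\]
The bracket of $\mathcal G_D$ is the derived bracket $[[\te,\tQ],\te']$. Following \cite{SS}, an equivariantly closed extension of $H$ for a subalgebra $\fk\subset\mathcal G_D$, or a \emph{$\fk$-extension} for short, is a function $\tH$ of degree three such that
\begin{equation}\label{eq:ext}
\tH|_{{\rm gh}\,0}=H,\qquad\tQ\tH=0,\qquad\te\,\tH=0\quad\text{for all }(\epsilon,\gamma)\in\fk .
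\end{equation}
Its action functional is the integral over $\tS$ of the 3-form obtained from $e^{-\iota_Q}\tH$ by substituting $(X,\CA,\rd X,\rd\CA)$ for $(x,\xi,\rd x,\psi)$.

The first two equations in \eqref{eq:ext} can be solved once and for all. For a bundle map $\sigma\colon D\to T^*M$ and for $b\in\Gamma(\Lambda^2D^*)$, put $\hat\sigma=\xi^a\sigma_a$ and $\hat b=\frac12b_{ab}\xi^a\xi^b$. Call $\sigma$ \emph{isotropic} if $\iota_b\sigma_a$ is antisymmetric. We will also need differences of extensions, so we allow any closed 3-form $H'$ as the leading term.

\begin{stm}{Proposition 2}
(a) The $\tQ$-closed functions of degree three with ghost number zero part $H'$ are the functions
\begin{equation}\label{eq:closed}
e^{\iota_Q}\big(H'+\rd(\hat\sigma+\hat b)\big),
\end{equation}
and the pair $(\sigma,b)$ is uniquely determined.

\noindent(b) The terms of \eqref{eq:closed} that contain $\psi$ are $\psi^a\sigma_a+\kappa_{ab}\psi^a\xi^b$, where $\kappa_{ab}=\iota_b\sigma_a+b_{ab}$. One has $\kappa=0$ if and only if $\sigma$ is isotropic and $\hat b=-\frac12\iota_Q\hat\sigma$.

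\noindent(c) In that case \eqref{eq:closed} equals
\begin{equation}\label{eq:Phi}
\Phi(H',\sigma)=H'+\iota_QH'+\rd\hat\sigma+\hat R+\tfrac13\iota_Q\hat R,\qquad\hat R=\tfrac12\xi^a\xi^bR(e_a,e_b).
\end{equation}
Here $R\in\Gamma(\Lambda^2D^*\otimes T^*M)$ is given, for sections $e,e'$ with anchors $v,w$, by
\begin{equation}\label{eq:R}
R(e,e')=\CL_v\sigma(e')-\iota_w\rd\sigma(e)+\iota_w\iota_vH'-\sigma[e,e'] .
\end{equation}
\end{stm}

\begin{prf}
(a) By \eqref{eq:tQ} we have to describe the $\rd$-closed functions of degree three without ghost number zero part. Let $j=\xi^a\partial_{\psi^a}$ be the contraction with the Euler vector field of $D[1]$. Then $j^2=0$, and $\rd j+j\rd$ is the ghost number. Hence each such function has a unique primitive of positive ghost number in $\ker j$. A function of degree two and positive ghost number has the form $\hat\sigma+\hat b+u_a\psi^a$, and it lies in $\ker j$ exactly when $u=0$.

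(b) and (c). We have $\rd\hat\sigma=\psi^a\sigma_a-\xi^a\rd\sigma_a$, $\ \iota_Q\hat\sigma=\xi^a\xi^b\iota_b\sigma_a$, and
\[
\iota_Q\rd\hat\sigma=\psi^a\xi^b\iota_b\sigma_a-\tfrac12\xi^a\xi^b\sigma[e_a,e_b]-\xi^a\xi^b\iota_b\rd\sigma_a .
\]
The only $\psi$-term of $\rd\hat b$ is $b_{ab}\psi^a\xi^b$, and the terms of ghost number three are cubic in $\xi$. This proves (b).

For isotropic $\sigma$ one has $\rd\iota_Q\hat\sigma=2\psi^a\xi^b\iota_b\sigma_a+\xi^a\xi^b\rd\iota_b\sigma_a$. The part of ghost number two is therefore
\[
\tfrac12\iota_Q^2H'+\iota_Q\rd\hat\sigma-\tfrac12\rd\iota_Q\hat\sigma
=\tfrac12\xi^a\xi^b\big(\iota_b\iota_aH'-\sigma[e_a,e_b]-\iota_b\rd\sigma_a-\CL_{\rho(e_b)}\sigma_a\big)=\hat R .
\]
Expression \eqref{eq:R} is $C^\infty(M)$-linear in $e'$ and antisymmetric by isotropy, so it is a tensor. Put $P=\iota_Q\rd\iota_Q\hat\sigma$. From $[\iota_Q,[\iota_Q,\rd]]=0$ and $\iota_Q^2\hat\sigma=0$ we get $\iota_Q^2\rd\hat\sigma=2P$. So the part of ghost number three is $\frac16\iota_Q^3H'+\frac12P$, while $\iota_Q\hat R=\frac12\iota_Q^3H'+\frac32P$.
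\end{prf}

For $(H',\sigma)=(H,\tau)$ the tensor $R$ vanishes by \eqref{eq:br}, and we obtain
\begin{equation}\label{eq:HD}
\tH_D:=\Phi(H,\tau)=H+\psi^a\tau_a+\xi^a(\iota_aH-\rd\tau_a).
\end{equation}
This is the known cocycle of the infinitesimally multiplicative 2-form $\tau$ \cite{BCWZ,AC}. Its action, read off from \eqref{eq:closed}, is \eqref{eq:DSM}. For any $\sigma$ one has
\begin{equation}\label{eq:contr}
\te\,\rd\hat\sigma=\gamma^a\wedge\sigma_a-\rd\big(\sigma(\epsilon)\big),
\end{equation}
and so $\te\,\tH_D=\iota_vH-\rd\alpha+\gamma^a\wedge\tau_a$. Thus $\gm$ is the annihilator of $\tH_D$ in $\mathcal G_D$. In particular it is closed under the derived bracket, and it is the largest subalgebra for which the DSM solves \eqref{eq:ext}.

\section{All solutions of the gauging problem}\label{sec:all}

We begin with an example which shows what a general statement has to allow for. Let $B$ be a 2-form, $H=\rd B$ and $D=\{(v,-\iota_vB)\}$. There is a single orbit, and $\g$ consists of the vector fields with $\CL_vB=0$. Such vector fields are known to be scarce when $B$ is non-degenerate and not closed \cite{FaS,Vai}. On the half-space $x>0$ of $\R^4\ni(x,y,z,w)$, take
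\begin{equation}\label{eq:ex}
B=e^{p}\,\rd x\wedge\rd y+e^{q}\,\rd z\wedge\rd w,\qquad p=xz+yw,\quad q=z+w^2 .
\end{equation}
This form is non-degenerate, so $D$ is a twisted Poisson structure. We have $H=\vartheta\wedge B$ with $\vartheta=x\,\rd z+y\,\rd w$. Hence $H$ vanishes nowhere, and \eqref{eq:hyp} holds.

Suppose that $\CL_vB=0$. The equation $\rd B=\vartheta\wedge B$ determines $\vartheta$. So $v$ preserves $\vartheta$, the symplectic form $\rd\vartheta$, and the Liouville field $Y=x\partial_x+y\partial_y$. Since $(\rd\vartheta)^2=-e^{-p-q}B^2$, it preserves $p+q$, hence $Y(p+q)=p$, and hence $q$. It then preserves the Poisson bracket of $p$ and $q$ with respect to $\rd\vartheta$, which is $\pm(z+2w^2)$. It follows that $v(z)=v(w)=0$. Finally, $0=\CL_v\vartheta=v(x)\,\rd z+v(y)\,\rd w$ gives $v=0$.

Thus $\g=0$ and $\tg=\fs$. For any $f\in C^\infty(M)$, the only $\psi$-term of $\Phi(H,(1+f)\tau)$ is $(1+f)\psi^a\tau_a$, and $\fs$ annihilates it. \emph{All the functionals \eqref{eq:Sf} therefore come from $\tg$-extensions}, including the bare Wess--Zumino term, $f=-1$. This contradicts the uniqueness stated in \cite{SS} and \cite[Theorem 3.2]{Sal}. The arguments there treat the prefactor left free by $\fs$ as a constant, and fix it by an element of $\g$ with $\iota_vH\neq0$. The prefactor is in fact a function, and \eqref{eq:hyp} does not guarantee that such an element exists.

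This behaviour is typical. Below, \emph{generic} means belonging to a residual, hence dense, subset of $\Omega^2(M)$ in the Whitney $C^\infty$ topology. We use Thom's transversality theorem \cite{GG} in the following form: the $k$-jet of a generic section avoids any given countable union of submanifolds of codimension greater than $n$ in the bundle of $k$-jets.

\begin{stm}{Proposition 3}
If $n\geq4$, then for generic $B$ the pair $H=\rd B$, $D=\{(v,-\iota_vB)\}$ satisfies \eqref{eq:hyp} and has $\g=0$. Its $\tg$-extensions form an infinite dimensional affine space.
\end{stm}

\begin{prf}
If $\CL_vB=0$ and $v(x)\neq0$, then in suitable coordinates near $x$ the form $B$ does not depend on $x^1$. The $k$-jets at $x$ of such forms make up a semialgebraic set. It is parametrized by the $(k+1)$-jets of coordinate changes and the $k$-jets of $x^1$-independent forms, so its dimension is at most
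\[
n\binom{n+k+1}{n}+\binom n2\binom{n+k-1}{n-1}.
\]
The space of all $k$-jets has dimension $\binom n2\binom{n+k}n$. As $\binom n2>n$, the codimension exceeds $n$ for large $k$. Thom's theorem, applied to the strata over a countable atlas, shows that generically $\g=0$. Also, $\rd B\not\equiv0$ is an open dense condition. The last assertion follows as in the example.
\end{prf}

In general $f$ matters only where $\tau\neq0$. We call $f\in C^\infty(M_\tau)$ a \emph{multiplier} if there is a smooth bundle map $D\to T^*M$ which equals $f\tau$ on $M_\tau$ and vanishes outside $\overline{M_\tau}$. These two open sets have dense union, so the map is unique and isotropic. We denote it by $f\tau$ again, and \eqref{eq:Sf} is understood in this sense. If $\tau$ has no zeros, the multipliers are simply the smooth functions on $M$.

\begin{stm}{Theorem 1}
Let $H$ be any closed 3-form, $D$ any Dirac structure for it, and $\fk$ any subalgebra with $\fs\subset\fk\subset\gm$. Then $f\mapsto\tH_D+\Phi(0,f\tau)$ is a bijection from the multipliers satisfying
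\begin{equation}\label{eq:main}
\rd f\wedge\alpha+f\,\iota_vH=0,\qquad v(f)=0\qquad\text{on $M_\tau$, for all }\big((v,\alpha),\gamma\big)\in\fk,
\end{equation}
onto the $\fk$-extensions of $H$. The corresponding action is \eqref{eq:Sf}.

In particular, the $\tg$-extension is unique if and only if no non-zero multiplier satisfies $\rd(f\alpha)=0$ and $v(f)=0$ for all $(v,\alpha)\in\g$.
\end{stm}

\begin{prf}
The function $\tH_D$ is a $\fk$-extension. So the $\fk$-extensions are the sums $\tH_D+\Delta$, where $\Delta$ has the form \eqref{eq:closed} with $H'=0$ and is annihilated by $\fk$. As in \cite{SS}, we impose $\fs$ first. By Proposition 2(b), $(0,\gamma)$ annihilates $\Delta$ if and only if
\begin{equation}\label{eq:gam}
\gamma^a\wedge\sigma_a=0,\qquad\kappa_{ab}\gamma^a=0 .
\end{equation}

Fix $x\in M_{\rm reg}$ and $e\in D_x$. If $\tau(e)=0$, extend $e$ to a section annihilated by $\tau$. Then $\lambda\otimes e\in\fs$ for every 1-form $\lambda$. Since $n\geq2$, \eqref{eq:gam} gives $\sigma(e)=0$ and $\kappa(e,\cdot)=0$. If $\tau(e)\neq0$, extend $e$ arbitrarily. Then $\tau(e)\otimes e\in\fs$, and \eqref{eq:gam} gives $\sigma(e)\in\R\,\tau(e)$ and $\kappa(e,\cdot)=0$. Thus $\kappa_x=0$, and $\sigma_x=T\circ\tau_x$ for an endomorphism $T$ of $\im\tau_x$ which preserves every line. Such a $T$ is a scalar.

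By continuity, $\kappa=0$ on $M$ and $\sigma$ is proportional to $\tau$ on all of $M_\tau$, necessarily with a smooth factor $f$. Moreover, $\sigma=0$ on $M\setminus\overline{M_\tau}$, which is contained in $M_{\rm reg}$. So $f$ is a multiplier and $\Delta=\Phi(0,f\tau)$.

It remains to decide when $\fk$ annihilates this function. By continuity we may work on $M_\tau$. For $e=(v,\alpha)$ and $e'=(w,\beta)$, equations \eqref{eq:R} and \eqref{eq:br} give
\begin{equation}\label{eq:Rf}
R(e,e')=v(f)\,\beta-\iota_w\big(\rd f\wedge\alpha+f\iota_vH\big).
\end{equation}
If $u$ is the anchor of a third section $e''$, then
\[
\iota_uR(e,e')=v(f)\,\omega(w,u)+w(f)\,\omega(u,v)+u(f)\,\omega(v,w)-fH(v,w,u)
\]
is totally antisymmetric. Together with \eqref{eq:Phi}, \eqref{eq:contr} and \eqref{eq:gm}, this yields, for $(\epsilon,\gamma)\in\gm$ with $\epsilon=(v,\alpha)$,
\[
\te\,\Delta=-\big(\rd f\wedge\alpha+f\iota_vH\big)+\xi^bR(\epsilon,e_b)+\tfrac12\xi^b\xi^c\iota_cR(\epsilon,e_b).
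\]
By \eqref{eq:Rf}, and since $\tau\neq0$, this vanishes exactly when \eqref{eq:main} holds. Injectivity and the form of the action follow from Proposition 2. For $\fk=\tg$, insert $\iota_vH=\rd\alpha$.
\end{prf}

The proof used neither the maximality of $D$ nor the injectivity of $(\rho,\tau)$. Theorem 1 therefore holds for every Lie algebroid with a bracket preserving map $(\rho,\tau)$ to $TM\oplus T^*M$ with isotropic image. This covers the non-topological Dirac sigma models of \cite{KSS2}.

We record three consequences of \eqref{eq:main} on $M_\tau$. For elements $(v_i,\alpha_i)$ coming from $\fk$,
\begin{equation}\label{eq:obs}
f\,H(v_1,v_2,v_3)=0,\qquad f\,\alpha_1\wedge\iota_{v_1}H=0 .
\end{equation}
So the $\tg$-extension is unique if, at a dense set of points, $H$ is non-zero on some three vector fields from $\g$. This is a correct form of the theorem of \cite{SS}, with the orbits of $\g$ in place of those of $D$. The third consequence is a unique continuation property:
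\begin{equation}\label{eq:uc}
\text{if $\alpha_1\wedge\alpha_2\neq0$ at $x$ and $f(x)=0$, then $f=0$ near $x$.}
\end{equation}
Indeed, $\lambda\mapsto(\lambda\wedge\alpha_1,\lambda\wedge\alpha_2)$ is injective on covectors near $x$. So \eqref{eq:main} gives $|\rd f|\leq C|f|$ there, and Gr\"onwall's inequality applies along the rays from $x$.

\section{Uniqueness of the Dirac sigma model}\label{sec:uni}

For $\gm$ the system \eqref{eq:main} can be solved without knowing $\g$. Call a connected component $W$ of $M\setminus Z$ \emph{conformal} if \eqref{eq:conf} holds on $W$ for some $h=h_W\in C^\infty(W)$. The form $\rd h$ plays a role similar to the Lee form in conformal Dirac geometry, cf.\ \cite{Wade}.

\begin{stm}{Theorem 2}
Let $H$ be any closed 3-form and $D$ any Dirac structure for it. The $\gm$-extensions of $H$ are given by the following functions $f$.
\begin{itemize}
\item[(a)] If $D$ is even, a component $W$ is conformal if and only if $\iota_vH=0$ on $W$ for all $v\in\rho(D)$. The functions $f$ are the multipliers which equal a constant $k_W$ on each $W\cap M_\tau$, with $k_W=0$ unless $W$ is conformal. Every such family of constants with finitely many non-zero members occurs.
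\item[(b)] If $D$ is odd, they are the $f\in C^\infty(M)$ which are constant multiples of $e^{h_W}$ on the conformal components, vanish on the other components, are constant on each orbit in $Z$, and satisfy $fH=0$ at the points of $Z$.
\end{itemize}
In particular, if $D$ is even or $Z=\emptyset$, the DSM is the only $\gm$-extension if and only if no component is conformal. If $Z=\emptyset$ and $M$ is conformal, the extensions form the line $f\in\R\,e^h$.

Moreover, every vector field of degree $-1$ on $T[1]D[1]$ which annihilates $\tH_D$ annihilates all $\gm$-extensions, whether or not it belongs to $\mathcal G_D$.
\end{stm}

\begin{prf}
By Proposition 1 and continuity, the first equation of \eqref{eq:main} for $\fk=\gm$ is equivalent to
\begin{equation}\label{eq:star}
\rd f\wedge\alpha+f\iota_vH=0\qquad\text{for all }(v,\alpha)\in D_x,\ x\in M_\tau .
\end{equation}
Contracting with $v$ gives $v(f)\alpha=0$. Hence the linear function $(v,\alpha)\mapsto v(f)$ vanishes off the proper subspace $\ker\tau_x$, and so on all of $D_x$. The second equation of \eqref{eq:main} is thus automatic, and $\rd f\in F^0$. Taking $v=0$ in \eqref{eq:star} gives $\rd f\wedge\alpha=0$ for all $\alpha\in F^0$. Together these facts show that
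\begin{equation}\label{eq:df}
\rd f|_F=0,\qquad\text{and}\qquad\rd f=0\ \text{ wherever }c\neq1 .
\end{equation}
Note also that $e^h$ solves \eqref{eq:star} exactly when $h$ solves \eqref{eq:conf}.

(a) Here $c$ is never $1$. So \eqref{eq:star} says that $f$ is locally constant on $M_\tau$ and that $f\iota_vH=0$. The set $M_\tau$ is dense in $M\setminus Z$, and the description of the conformal components follows.

Let $f$ be a multiplier solving \eqref{eq:star}, put $\sigma=f\tau$, and let $x\notin Z$. Some partial derivative $\partial^I\tau_{ai}$ of a component of $\tau$ is non-zero near $x$. The quotient $\partial^I\sigma_{ai}/\partial^I\tau_{ai}$ is smooth near $x$. On $M_\tau$ it agrees with $f$, because $f$ is locally constant there. Hence $f$ extends smoothly to $M\setminus Z$, with $\rd f=0$ by density. It is a constant $k_W$ on each component $W$, and $k_W\iota_vH=0$ on $W$. Conversely, all multipliers of this form solve \eqref{eq:star}. Since $\partial W\subset Z$, all derivatives of $\tau$ vanish on $\partial W$. So the map which is $\tau$ on $W$ and zero elsewhere is smooth, and the last assertion of (a) follows.

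(b) Now $M_\tau=M$. Each component $W$ is a union of orbits, and by \eqref{eq:df} a solution $f$ of \eqref{eq:star} on $W$ is constant on each of them. Suppose that $f(x)=0$. By the definition of $Z$, a composition $\phi$ of flows of vector fields $\rho(\epsilon)$ takes $x$ to a point where $\rk\tau\geq2$. The argument for \eqref{eq:uc} shows that $f$ vanishes near $\phi(x)$. As $f\circ\phi=f$, it vanishes near $x$. So $f$ is either identically zero or nowhere zero on $W$. The solutions on $W$ therefore form a space of dimension at most one. It is non-zero exactly when $W$ is conformal, with $h_W=\log|f|$.

At a point of $Z$ we have $D=F\oplus F^0$, with $F$ a hyperplane. There \eqref{eq:star} says that $\rd f|_F=0$ and that $f\iota_vH=0$ for all $v\in F$. The latter is equivalent to $fH=0$. This proves (b), and the uniqueness criterion follows from (a) and (b).

Finally, let $f$ be any of these solutions. By \eqref{eq:Rf} its tensor $R$ vanishes, and \eqref{eq:star} gives, on $M_\tau$,
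\[
\Phi(0,f\tau)=f\psi^a\tau_a-\xi^a\rd(f\tau_a)=f\,(\tH_D-H).
\]
Let $Y$ have degree $-1$ with $Y\tH_D=0$, and put $u^i=Y(\rd x^i)$. The $\psi$-term of $Y\tH_D$ is $\psi^a\tau_a(u)$. So $(u,0)\in D$ by \eqref{eq:lin}, and $f\iota_uH=0$ by \eqref{eq:star}. Hence $Y\Phi(0,f\tau)=-f\iota_uH=0$ on $M_\tau$. It also vanishes outside $\overline{M_\tau}$, and thus everywhere.
\end{prf}

The remaining extensions have a simple meaning. If $f$ is smooth on $M$ and $1+f$ has no zeros, then $R=0$ says that $\{(v,(1+f)\alpha)\mid(v,\alpha)\in D\}$ is a second Dirac structure for the same $H$. The functional \eqref{eq:Sf} is its sigma model.

Let us compare Theorem 2 with hypothesis \eqref{eq:hyp}. By \eqref{eq:star} and \eqref{eq:df}, we have $fH|_F=0$. If $Z=\emptyset$, one point with $H|_F\neq0$ thus implies uniqueness for $\gm$. If $D$ is odd, $f$ vanishes on every orbit on which $H$ is somewhere non-zero, so \eqref{eq:hyp} suffices whatever $Z$ is. For even $D$ with $Z\neq\emptyset$ it does not suffice, even for $\gm$. To see this, take $D=\{(v,-\iota_vB)\}$ on $\R^3$, where $B=B_1+B_2$ is a sum of non-zero forms with disjoint compact supports, $\rd B_1=0$ and $\rd B_2\neq0$. Then $B_1$ can be rescaled freely.

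The smoothness requirement across $Z$ in (b) is a real condition. On $\R^3\ni(x,y,t)$, let $D$ be spanned by
\begin{equation}\label{eq:3d}
(\partial_x,\,a\,\rd y),\quad(\partial_y,\,-a\,\rd x),\quad(0,\,\rd t),\qquad\text{with}\quad H=b\,\rd x\wedge\rd y\wedge\rd t .
\end{equation}
This is a Dirac structure for arbitrary functions $a$ and $b$, and \eqref{eq:star} says that $f=f(t)$ and $af'=bf$. So the problem of finding smooth solutions of any singular homogeneous first order scalar equation occurs as a special case. For $a=t$ and constant $b$, the extension is unique precisely if $b\notin\{0,1,2,\dots\}$.

For the graph $\{(\Pi^\sharp\alpha,\alpha)\}$ of a bivector no such subtlety arises. Write $\Pi^{ij}=\Pi(\rd x^i,\rd x^j)$ and $\iota_\Pi H=\frac12\Pi^{ij}H_{ijk}\,\rd x^k$.

\begin{stm}{Corollary 1}
Let $(\Pi,H)$ be a twisted Poisson structure. The twisted Poisson sigma model is the only $\gm$-extension, except in the following cases, where the extensions form a line:
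\begin{itemize}
\item $n$ is even and $\Pi^{ij}H_{jkl}=0$ identically;
\item $n$ is odd, the form $\eta=-\frac2{n-1}\iota_\Pi H$ is exact, and $\iota_{\Pi^\sharp\alpha}H=\alpha\wedge\eta$ for all $\alpha$.
\end{itemize}
For $n=3$, the extension is unique if and only if $\iota_\Pi H$ is not exact.
\end{stm}

\begin{prf}
Here $Z=\emptyset$, and $D$ has the parity of $n$. The even case is Theorem 2(a). Equation \eqref{eq:conf} reads $\Pi^{ij}H_{jkl}=\delta^i_k\partial_lh-\delta^i_l\partial_kh$, and its trace gives $\rd h=\eta$. For $n=3$ the identity $\iota_{\Pi^\sharp\alpha}H=\alpha\wedge\eta$ always holds. One checks it at each point, in a basis in which $\Pi^{13}=\Pi^{23}=0$.
\end{prf}

These results carry over to the original algebra as soon as there are enough rigid symmetries.

\begin{stm}{Corollary 2}
If the values of $\g$ span $D$ at a dense set of points, then $\tg$ and $\gm$ have the same extensions. For every connected semisimple Lie group $G$, with its Cartan 3-form and Cartan--Dirac structure, the metric-independent part of the $G/G$ model is the only $\tg$-extension.
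\end{stm}

\begin{prf}
Under the first assumption, \eqref{eq:main} for $\tg$ implies \eqref{eq:star} by continuity. The Cartan--Dirac structure \cite{SW,BCWZ} is spanned by elements $(v_\zeta,\alpha_\zeta)\in\g$, with $\zeta\in\mathrm{Lie}(G)$. Here $v_\zeta$ generates conjugation, and $\alpha_\zeta$ is a fixed non-zero multiple of $\langle\zeta,g^{-1}\rd g+\rd g\,g^{-1}\rangle$.

If $G$ has rank at least two, all conjugacy classes have codimension at least two. So $Z=\emptyset$, and by \eqref{eq:df} equation \eqref{eq:conf} would force $\iota_{v_\zeta}H=0$. This is false, since $\iota_vH\neq0$ whenever $v\neq0$.

If $G$ has rank one, then $D$ is odd and $f$ is smooth. Pull $f$ back to the universal cover, which covers $SU(2)$ or $SL(2,\R)$. In the two-dimensional representation put $s=\tr g$ and $u_\zeta=\tr(\zeta g)$. From $g^{-1}=s-g$ one finds that $\alpha_\zeta$ is a constant multiple of
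\[
s\,\rd u_\zeta-u_\zeta\,\rd s=s^2\,\rd(u_\zeta/s).
\]
On the dense set $s\neq0$ the operator $1+\mathrm{Ad}_g$ is invertible, so the $\alpha_\zeta$ span the cotangent space. There $\rd(f\alpha_\zeta)=0$ gives $\rd(fs^2)=0$. Hence $fs^2$ is constant. Since $s$ has zeros, $f=0$.
\end{prf}

Uniqueness can thus depend on the topology of $M$. Take $\Pi^{12}=1$, $\Pi^{13}=\Pi^{23}=0$ and $H=\rd x^1\wedge\rd x^2\wedge\rd x^3$, so that $\eta=-\rd x^3$. The forms $\alpha=\rd u+u\eta$, with $u\in C^\infty(M)$, belong to $\g$ and span $T^*M$. The $\tg$-extension is therefore unique on the 3-torus, while on $\R^3$ there is a line of them.

It remains to see how rare the exceptions in Theorem 2 are. A 2-form $B$ transforms $D$ into
\[
D^B=\{(v,\alpha-\iota_vB)\mid(v,\alpha)\in D\},
\]
which is a Dirac structure for $H+\rd B$ \cite{SW}. This only changes the splitting of the Courant algebroid. The Lie algebroid and its orbits stay the same, $\omega$ becomes $\omega-B|_F$, and \eqref{eq:DSM} changes by the minimally coupled term \eqref{eq:min}.

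\begin{stm}{Theorem 3}
Let $n\geq3$, let $H$ be any closed 3-form, and let $D\neq T^*M$ be any Dirac structure for it. For generic $B$, the DSM is the only $\gm$-extension of the pair $(H+\rd B,D^B)$.
\end{stm}

\begin{prf}
We first show that the degenerate locus of $D^B$ is generically empty. It is contained in the open set $\{c\leq1\}$. By parity, $c$ is constant on this set, so there the orbits form a regular foliation of some rank $r\geq n-1\geq2$. At a degenerate point, the 2-jet of $\omega-B|_F$ along the leaf vanishes. This condition on the 2-jet of $B$ defines a submanifold of codimension
\[
\binom r2\binom{r+2}2\geq\binom{n+1}2>n .
\]
By Thom's theorem, a generic $B$ satisfies it nowhere.

By Theorem 2 it is now enough to exclude \eqref{eq:conf} for an open dense set of $B$. Fix a point $m$ with $F_m\neq0$. We show that \eqref{eq:conf} for $(H+\rd B,D^B)$, when the degenerate locus is empty, forces the 2-jet of $B$ at $m$ into a proper algebraic subset. Note that $h$ then satisfies \eqref{eq:df} on all of $M$, by continuity.

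If $c(m)\neq1$, we get $\iota_v(H+\rd B)=0$ for all $v\in F_m$. This is a non-trivial condition, as $n\geq3$. If $c(m)=1$ and $n\geq4$, we get $(H+\rd B)|_{F_m}=0$, which is non-trivial as $\dim F_m\geq3$. If $c(m)=1$ and $n=3$, then in foliated coordinates the transformed pair has the form \eqref{eq:3d} with
\[
a=a_0-B_{xy},\qquad b=b_0+\partial_xB_{yt}+\partial_yB_{tx}+\partial_tB_{xy},
\]
where $a_0$ and $b_0$ describe $(H,D)$. Equation \eqref{eq:conf} gives $b=a\,h'(t)$, and so $a\,\partial_xb-b\,\partial_xa=0$ at $m$. This polynomial in the 2-jet of $B$ is non-zero, since it contains the monomial $B_{xy}\,\partial_x^2B_{yt}$.
\end{prf}

Both assumptions are needed. If $D=T^*M$ or $n=2$, then $\iota_v(H+\rd B)=0$ for all $B$ and all $v\in\rho(D)$, and every constant $f$ is a solution. For $D=TM$, $H=0$ and $n\geq4$, Proposition 3 and Theorem 3 concern the same generic structures. They have an infinite dimensional space of $\tg$-extensions and exactly one $\gm$-extension.

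\section{Summary and Outlook}

The equivariant extensions of a Wess--Zumino term along a Dirac structure differ from the Dirac sigma model only by a factor $1+f$ in front of the gauge field terms, with $f$ subject to \eqref{eq:main}. This holds with no assumption on $H$ or $D$, and for every symmetry algebra between $\fs$ and $\gm$. For the algebra of \cite{SS}, uniqueness depends on the supply of rigid symmetries, which the orbits of $D$ do not control. For $\gm$ it is decided by equation \eqref{eq:conf}, together with a smoothness condition along those orbits of codimension one on which $\omega$ vanishes. The ambiguities left by $\gm$ are annihilated by every degree $-1$ vector field that annihilates the cocycle of the Dirac sigma model, so they cannot be removed within this formalism.

We have compared extensions on a fixed field space, as in \cite{SS}, and have not classified the functionals \eqref{eq:Sf} up to field redefinitions. Nor have we treated world-volumes of higher dimension. The reduction to a single function rests on the symmetries $\tau(e)\otimes e$, which are available because $\tau$ takes values in 1-forms. For Wess--Zumino terms of higher degree another argument would be needed.

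\end{document}
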